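\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Qb}{\bar{\mathbb Q}}
\newcommand{\OL}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rad}{\mathrm{rad}}
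\newcommand{\tr}{\mathrm{tr}\,}

\title{The height and the number of integral points\\ on coarse Hilbert moduli schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Von K\"anel and Kret bounded the height and the number of integral points on coarse Hilbert moduli schemes, outside the branch locus, by powers of the product $N$ of the bad primes. Their exponents grow with the dimension. Under the same hypotheses we show that the height is $O(N\log N\log\log N)$, and that both the number of points and the sum of their heights are $O(N^{1+\epsilon})$. The discriminant of the totally real field is replaced by the $2$-torsion of its class group, which is optimal.

If the level structure determines a torsion point, then we prove that there are only $O(N^\epsilon)$ points, and at most a power of $\log N$ when the number of bad primes is fixed. The proof applies the determinant method to congruent Galois representations. The results apply in particular to the icosahedron surface of Clebsch and Klein.
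\end{abstract}

\tableofcontents

\section{Introduction}

The main theorem of von K\"anel--Kret \cite{vKK23} gives polynomial bounds for the height and the number of integral points on coarse Hilbert moduli schemes. For a totally real field of degree $g$, the exponents are $24g$ and $4^{8g}$. In this paper we lower both exponents to $1+\epsilon$. We lower the second one to $\epsilon$ as soon as the level structure determines a torsion point.

\subsection{Integral points on coarse Hilbert moduli schemes}

For a finite set $S$ of rational primes, put $N_S=\prod_{p\in S}p$ and $\ZZ_S=\ZZ[1/N_S]$. If $N$ is a squarefree multiple of $30$ with $s$ prime factors, then we define
$$\Theta(N)=\Bigl(\frac{3\log N}{s}\Bigr)^{s}.$$
For fixed $s$ this grows like a power of $\log N$. In general $s\ll\log N/\log\log N$ gives
$$\log \Theta(N)\ll \log N\cdot\frac{\log\log\log N}{\log\log N},$$
and so $\Theta(N)\ll_\epsilon N^\epsilon$ for every $\epsilon>0$.

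\subsubsection{The Clebsch--Klein surface}

We begin with an example. Let $X\subset\mathbb P^4_\ZZ$ be defined by the vanishing of the elementary symmetric polynomials $\sigma_2$ and $\sigma_4$. Let $Y^{\mathrm{ico}}\subset X$ be the complement of the five coordinate points, and let $h$ be the logarithmic Weil height on $\mathbb P^4$.

\medskip
\noindent{\bf Corollary.} \emph{Put $N=\rad(30N_S)$. There is an effective absolute constant $c$ such that}
$$h(P)\leq cN\log N\log\log N\ \text{ for all } P\in Y^{\mathrm{ico}}(\ZZ_S),\qquad |Y^{\mathrm{ico}}(\ZZ_S)|\leq \Theta(N)^c.$$

The corresponding bounds in \cite{vKK23} are $cN_S^{24}$ and $(cN_S)^{10^{12}}$. In Section~\ref{sec:ck} we apply the Corollary to the Fermat type curves of Fan--von K\"anel \cite{FvK}.

\subsubsection{Coarse Hilbert moduli schemes}

We use the definitions of \cite[\S3]{vKK23}. Let $L$ be a totally real number field of degree $g$, with ring of integers $\OL$ and different $\mathfrak d$. The Hilbert moduli stack $\cM$ classifies triples $x=(A,\iota,\varphi)$. Here $A$ is an abelian scheme of relative dimension $g$, $\iota$ is an action of $\OL$ on $A$, and $\varphi$ is a polarization which identifies $A\otimes_\OL\mathfrak d^{-1}$ with $A^\vee$.

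A moduli problem is a presheaf $\cP$ on $\cM$. It is \emph{arithmetic} if the pairs $(x,\alpha)$ with $\alpha\in\cP(x)$ form a separated Deligne--Mumford stack $\cM_\cP$ of finite type over $\ZZ$. A scheme $Y$ is a \emph{coarse moduli scheme} of $\cP$ if there is a coarse moduli space $\pi:\cM_\cP\to Y$. The \emph{branch locus} $B_\cP$ is the complement of the largest open subscheme of $Y$ over which $\pi$ is \'etale. If $P\in Y(\Qb)$ corresponds to $(A,\iota,\varphi,\alpha)$, then its height $h_\phi(P)$ is the stable Faltings height $h_F(A)$. We put $|\cP|_\CC=\sup_{x\in\cM(\CC)}|\cP(x)|$.

We need one further notion. Let $\lambda$ be a maximal ideal of $\OL$ and let $K\subset\Qb$ be a number field. We say that $\cP$ \emph{has $\lambda$-level over $K$} if one can attach to each $(x,\alpha)\in\cM_\cP(\Qb)$ a nonzero point of $A[\lambda]$, defined up to sign, compatibly with isomorphisms and with conjugation by $\mathrm{Gal}(\Qb/K)$. For example, principal level $n$-structures with $n\geq2$ have $\lambda$-level over $\QQ$ for each $\lambda\mid n$. So do $\Gamma_1(\lambda)$-structures, and so does every moduli problem which maps to one of these. The field $K$ allows for twisted forms.

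\subsubsection{Main result for integral points}

Let $Y$ be a separated scheme of finite type over $\ZZ$ and let $Z\subseteq Y$ be a closed subscheme. We denote by $h_2$ the order of the $2$-torsion subgroup of the class group of $L$.

\medskip
\noindent{\bf Theorem A.} \emph{Let $\nu\in\ZZ_{\geq1}$. Assume that $Y_{\ZZ[1/\nu]}$ is a coarse moduli scheme of an arithmetic moduli problem $\cP$ on $\cM$, and that $B_\cP\subseteq Z_{\ZZ[1/\nu]}$. Put $U=Y\setminus Z$ and $N=\rad(30\nu N_S)$. Then the following holds with an effective constant $c$ depending only on $g$.}
\begin{itemize}
\item[(i)] \emph{For each $P\in U(\ZZ_S)$ we have $h_\phi(P)\leq cN\log N\log\log N$.}
\item[(ii)] \emph{We have}
$$|U(\ZZ_S)|\leq\sum_{P\in U(\ZZ_S)}\max(1,h_\phi(P))\leq |\cP|_\CC\, h_2\, N\,\Theta(N)^c.$$
\item[(iii)] \emph{If $\cP$ has $\lambda$-level over $K$, then}
$$|U(\ZZ_S)|\leq |\cP|_\CC\, h_2\,\Theta(N)^{c'},$$
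\emph{where $c'$ is effective and depends only on $g$, $K$ and the residue characteristic of $\lambda$.}
\end{itemize}

\paragraph{Known bounds.} Under the same hypotheses, the sharpest form \cite[Thm 4.1]{vKK23} of the theorem of von K\"anel--Kret reads
$$h_\phi(P)\ll_g N^{\max(24,5g)},\qquad |U(\ZZ_S)|\ll_g |\cP|_\CC\, N^{6\cdot3^{8g}}\Delta\log(3\Delta)^{2g-1},$$
where $\Delta$ is the discriminant of $L$. It builds on \cite{vK14,vK21,vKK19}, and for $g\geq 2$ we know of no better general bounds. Its constants are explicit, whereas we have not computed ours. Over other number fields, Alp\"oge obtained algorithmic results \cite{Alp1,Alp2}. Bhargava--Burungale \cite{BB} proved a height bound with exponent $24$ for a particular family over totally real fields.

More is known when $g=1$. Improving on Murty--Pasten \cite{MP} and von K\"anel \cite{vK14}, Pasten \cite{Pas} showed that an elliptic curve over $\QQ$ of conductor $N_E$ has height $O(N_E\log\log N_E)$. This is slightly better than (i) for squarefree $N_E$, while in general $N_E$ can have size $N^2$. Elliptic curves of given conductor are counted in \cite{BS,HV}. For principal level $2$ and $g=1$ the points are solutions of the $S$-unit equation, and there Evertse's bound \cite{Eve} is stronger than (iii).

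\paragraph{Optimality.} By (iii) the number of points is $O(N^\epsilon)$, and so the exponent is best possible. The factor $h_2$ in (ii) and (iii) cannot be lowered either: in \S\ref{sec:optimal} we find at least $2^{-g}h_2$ points of principal level $2$, for every $L$ and with $N=30$.

\paragraph{What remains open.} We do not reach the height bound $O(\log N)$ predicted by the generalized Szpiro conjecture, and we only treat points over $\QQ$. One also expects a bound $N^\epsilon$ for the number of points without any level hypothesis. We could not prove this. Already for $g=1$ it would apply to Mordell equations, which are moduli schemes by \cite{vK14}. It would therefore give the conjectural bound $O(N_E^\epsilon)$ of \cite{BS} for the number of elliptic curves of conductor $N_E$. However, our method reduces it to a conjecture of Duke \cite{Duk} and Ellenberg--Venkatesh \cite{EV} on number fields.

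\medskip
\noindent{\bf Theorem B.} \emph{Assume that for all $d$ and all $\epsilon>0$ there are $O_{d,\epsilon}(D^\epsilon)$ number fields of degree $d$ and absolute discriminant $D$. Then, for every $\cP$ as in Theorem~A and every $\epsilon>0$, we have $|U(\ZZ_S)|\ll_{g,\epsilon}|\cP|_\CC\,h_2\,N^\epsilon$.}

\subsection{Ideas of the proofs}

The framework is that of \cite{vK21,vKK23}. One passes from points to abelian varieties by the forgetful map, and one combines modularity with the isogeny estimates of Masser--W\"ustholz \cite{MW}. As in Ribet's work \cite{Rib92,Rib94}, a twist provided by a theorem of Tate attaches a newform to each point without CM. The improvements come from three steps.

\paragraph{Heights.} We decompose the Jacobian of the modular curve $X(n)$ under $\SL_2(\ZZ/n\ZZ)$. An evaluation of $q$-expansions, in the manner of Bost's slope method \cite{Bos}, shows that each isotypic piece has height $O(\log n)$ per dimension. A simple factor of the piece attached to a representation $\tau$ occurs with high multiplicity. Its copies fill a proportion at least $1/(2\dim\tau)$ of the piece. An inequality of R\'emond \cite{Rem} then bounds the sum of the normalized heights of all simple factors by $O(\dim\tau\cdot\log n)$. Congruence numbers are not used.

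\paragraph{Points in an isogeny class.} These points correspond to Galois stable lattices. Complex conjugation forces the lattices to be almost diagonal. Their number is therefore governed by a divisor function and not by a power of an isogeny degree.

\paragraph{The number of isogeny classes.} In the situation of (iii), the $\lambda$-adic representations of the points factor through groups with $O(s)$ generators. Hence the Fourier coefficients of the attached newforms are polynomials in $O(s)$ parameters which are $\lambda$-adically small. A nonzero $M\times M$ determinant of Fourier coefficients is then divisible by a high power of $\lambda$, while its norm is only $N^{O(M)}$. This bounds $M$. Comparing the two sizes of a determinant is the method of Bombieri--Pila \cite{BP}, in the $p$-adic form of Heath-Brown \cite{HB}. In \cite{ELV,Mem} it is applied to the coordinates of points of bounded height on a moduli space. Here we apply it to traces of Frobenius on a space of Galois representations.

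\section{Conventions and notation}

Throughout, $N$ is a squarefree multiple of $30$ with $s$ prime factors and $\Theta=\Theta(N)$. The letter $c$ denotes effective positive constants which depend only on $g$ and may change at each occurrence. We have $s\leq\log N$, and $t\mapsto(3\log N/t)^t$ increases on $[1,\log N]$. Hence
\begin{equation}\label{eq:theta}
\max(3^s,\log N)\leq\Theta\quad\text{and}\quad (c\log N/s)^{cs}\leq\Theta^{c}.
\end{equation}

\paragraph{Algebra.} We fix embeddings $L\subset\Qb\subset\CC$ and write $G_K=\mathrm{Gal}(\Qb/K)$. The inertia group of a finite place $v$ of $\Qb$ is $I_v\subset G_\QQ$, and $\omega$ is the cyclotomic character. Dirichlet characters are viewed as characters of $G_\QQ$. The letter $\lambda$ denotes a maximal ideal of $\OL$, with valuation $v_\lambda$, and a subscript $\lambda$ denotes completion. Homomorphisms of profinite groups are continuous.

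\paragraph{Faltings heights.} We use the following results on the stable Faltings height $h_F$, normalized as in \cite{Fal}.
\begin{itemize}
\item[(H1)] (Bost, see \cite[Cor 8.4]{GR1}.) We have $h_F(A)\geq-\frac12\log(2\pi^2)\dim A$.
\item[(H2)] (R\'emond \cite[Cor 1.2]{Rem}.) If $B\subseteq A$ is an abelian subvariety, then $h_F(B)+h_F(A/B)\leq h_F(A)$.
\item[(H3)] (Gaudron--R\'emond \cite[Thm 1.4]{GR2}.) Let $A$ and $A'$ be isogenous abelian varieties of dimension $g$ over a number field $K$ of degree $d$. Then there are $K$-isogenies $A\to A'$ and $A'\to A$ of degree at most
$$\kappa(A)=\bigl((14g)^{64g^2}d\max(h_F(A),\log d,1)^2\bigr)^{1024g^3}.$$
Consequently $|h_F(A)-h_F(A')|\leq\frac12\log\kappa(A)$.
\end{itemize}
We put $h^+(A)=h_F(A)+3\dim A$, so that $h^+(A)\geq\dim A$ by (H1). For a simple abelian variety $B$ over $\Qb$ we define
$$\mu(B)=\inf_{B'}\frac{h^+(B')}{\dim B}\geq1,$$
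where $B'$ runs over the abelian varieties over $\Qb$ which are isogenous to $B$.

\section{Heights of factors of modular Jacobians}\label{sec:jac}

Let $n\geq3$ and let $J$ be the Jacobian of the connected modular curve $X(n)$ over $\Qb$. The group $G_n=\SL_2(\ZZ/n\ZZ)$ acts on $J$. For a simple abelian variety $B$ over $\Qb$, let $J_B$ be the largest abelian subvariety of $J$ which is isogenous to a power of $B$. It is stable under $G_n$. For an irreducible complex representation $\tau$ of $G_n$, let $\cB(\tau)$ be the set of isogeny classes of those $B$ for which $\tau$ occurs in $H_1(J_B,\CC)$.

\begin{proposition}\label{prop:jac}
We have $\sum_{B\in\cB(\tau)}\mu(B)\ll\dim\tau\cdot\log n$, with an effective absolute constant.
\end{proposition}

\begin{proof}
We may assume that $\cB(\tau)$ is nonempty. Let $t$ be the number of Galois conjugates of $\tau$ and let $e\in\QQ[G_n]$ be the sum of their central idempotents. Then $|G_n|e\in\ZZ[G_n]$. Put
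$$Q=J/|G_n|(1-e)J\quad\text{and}\quad k=\dim Q.$$
The group $H_1(Q,\ZZ)$ identifies with $eH_1(J,\ZZ)$. In steps 1 and 2 we show that $h^+(Q)\ll k\log n$.

\paragraph{1.} Let $K\supseteq\QQ(\zeta_n)$ be a number field over which $Q$ is semistable, and let $\Omega$ be the $\OL_K$-module of invariant differentials on its N\'eron model. Let $j:X(n)\to Q$ be the natural map which sends the cusp $\infty$ to $0$. For $\eta\in\Omega$ we write
$$j^*\eta=\sum_{m\geq1}a_m(\eta)q^m\frac{dq}q,\qquad q=e^{2\pi iz/n}.$$
By \cite[Thm 10.9.1]{KM}, the curve $X(n)$ has a model over $\ZZ[\zeta_n]$ which is smooth along $\infty$, with formal completion $\ZZ[\zeta_n][[q]]$. The N\'eron mapping property extends $j$ to the base change to $\OL_K$ of the smooth locus. Hence $a_m(\eta)\in\OL_K$. (This is the usual argument for the integrality of the Manin constant, see \cite{Edi}.)

A nonzero differential on $X(n)$ has fewer than $n^3$ zeros. So there are $m_1,\dots,m_k\leq n^3$ such that $\delta=a_{m_1}\wedge\dots\wedge a_{m_k}$ is a nonzero map $\det\Omega\to\OL_K$. The definition of $h_F$ as an arithmetic degree gives
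\begin{equation}\label{eq:slope}
h_F(Q)\leq\max_{\sigma:K\to\CC}\log\|\delta\|_\sigma,
\end{equation}
where $\|\delta\|_\sigma$ is the operator norm for the Faltings metric $\|\alpha\|^2=2^{-k}|\int\alpha\wedge\bar\alpha|$.

\paragraph{2.} Fix $\sigma$. The base change of $X(n)$ by $\sigma$ is again the compactified quotient of the upper half plane by $\Gamma(n)$, with the same parameter $q$ at $\infty$. Let $\eta_1,\dots,\eta_k$ be a basis of $\Omega\otimes_\sigma\CC$ which is orthonormal for $\frac i2\int_{X(n)}j^*\eta\wedge\overline{j^*\eta'}$.

A plane lattice of covolume one has $O(n^2)$ primitive vectors of length less than $n$. Therefore the disc $|q|<e^{-2\pi/n^3}$, which corresponds to $\mathrm{Im}\,z>n^{-2}$, maps to $X(n)$ with fibers of size $O(n^2)$. Integrating over this disc we get
$$\pi\sum_m\frac{|a_m(\eta_i)|^2}{m}e^{-4\pi m/n^3}\ll n^2.$$
Thus $|a_m(\eta_i)|\ll n^{5/2}$ for $m\leq n^3$. As $k\leq n^3$, it follows that $|\delta(\eta_1\wedge\dots\wedge\eta_k)|\leq n^{O(k)}$.

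The group $G_n$ preserves the canonical polarization of $J$, and $e$ is invariant under the inversion of $G_n$. Hence $e$ is an orthogonal projection. It follows that $\|\eta_1\wedge\dots\wedge\eta_k\|^2$ is the covolume of $eH_1(J,\ZZ)$ for the hermitian form of this polarization. This covolume is the absolute value of the Pfaffian of the intersection form on $eH_1(J,\ZZ)$. For integral classes $u,u'$ we have $\langle eu,eu'\rangle=\langle eu,u'\rangle\in|G_n|^{-1}\ZZ$. So the covolume is at least $|G_n|^{-k}\geq n^{-3k}$. Now \eqref{eq:slope} gives $h^+(Q)\ll k\log n$.

\paragraph{3.} Choose a filtration of $Q$ over $\Qb$ by abelian subvarieties with simple successive quotients. Define $Q_B$ in the same way as $J_B$. Repeated use of (H2) gives
\begin{equation}\label{eq:filter}
\sum_B\mu(B)\dim Q_B\leq h^+(Q)\ll k\log n.
\end{equation}
The space $H_1(J,\CC)$ is a quotient of $H_1(\Gamma(n),\CC)$. So an irreducible representation $\tau'$ occurs in it with multiplicity at most
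$$\dim H^1(\Gamma(n),\tau')^{G_n}=\dim H^1(\SL_2(\ZZ),\tau')\leq2\dim\tau',$$
because $\SL_2(\ZZ)$ has two generators. Hence $k\leq t(\dim\tau)^2$. If $B\in\cB(\tau)$, then $H_1(Q_B,\QQ)=eH_1(J_B,\QQ)$ is a rational representation whose complexification contains $\tau$, and thus all $t$ conjugates of $\tau$. Therefore
$$2\dim Q_B\geq t\dim\tau\geq k/\dim\tau.$$
Inserting this into \eqref{eq:filter} proves the proposition.
\end{proof}

The varieties $B'$ in the definition of $\mu(B)$ may be defined only over fields of very large degree. The next lemma shows that this does no harm. Its proof is the usual argument for the rationality of a Harder--Narasimhan filtration.

\begin{lemma}\label{lem:mu}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$ of degree $d$. If $A_{\Qb}$ is isogenous to a power of the simple variety $B$, then $h^+(A)\ll_{g,d}\mu(B)$, with an effective constant.
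\end{lemma}

\begin{proof}
By the definition of $\mu(B)$, there are $m\geq1$ and a subgroup $H_0\subseteq A[m](\Qb)$ with $h^+(A/H_0)\leq2g\mu(B)$. Among the subgroups $H\subseteq A[m](\Qb)$ which minimize $h_F(A/H)$, choose one of maximal order. For $\sigma\in G_K$ the subgroup $H'=\sigma H$ is also minimizing. We apply (H2) to the exact sequence
$$0\to A/(H\cap H')\to A/H\times A/H'\to A/(H+H')\to0.$$
It shows that $H+H'$ is minimizing, and hence $H'=H$. So $A/H$ is $K$-isogenous to $A$, and $h^+(A/H)\leq2g\mu(B)$. Now (H3), applied with $\kappa(A/H)$, gives the lemma.
\end{proof}

\section{Par\v{s}in construction and modularity}\label{sec:parsin}

For a finite place $v$ of $\Qb$ let $R_v$ be its valuation ring in the fixed field of $I_v$. This ring is strictly henselian. Let $\cX$ be the set of isomorphism classes of objects $x\in\cM(\Qb)$ with the following two properties:
\begin{itemize}
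\item $\sigma^*x\cong x$ for all $\sigma\in G_\QQ$;
\item $x$ comes from an object of $\cM(R_v)$ for each $v\nmid N$.
\end{itemize}
We write $A_x$ for the abelian variety underlying $x$. It is isogenous to a power of a simple abelian variety $B_x$. Indeed, otherwise an isotypic factor would have first homology of dimension one over $L$, and its complex structure would lie in $L\otimes\RR=\RR^g$. Let $\cB$ be the set of isogeny classes of the $B_x$ with $x\in\cX$. This section is devoted to the following result.

\begin{proposition}\label{prop:height}
Each $x\in\cX$ satisfies $h^+(A_x)\leq c\mu(B_x)$ and $\mu(B_x)\leq cN\log N\log\log N$. Moreover $\sum_{B\in\cB}\mu(B)\leq N\Theta^c$.
\end{proposition}

The set $\cX$ is related to integral points as follows.

\begin{lemma}\label{lem:parsin}
In the situation of Theorem~A, forgetting the level structure defines a map $\phi:U(\ZZ_S)\to\cX$ whose fibers have at most $|\cP|_\CC$ elements.
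\end{lemma}

\begin{proof}
The bijection between $Y(\Qb)$ and the isomorphism classes in $\cM_\cP(\Qb)$ is $G_\QQ$-equivariant. So $P\in U(\ZZ_S)$ gives a pair $(x,\alpha)$ which is isomorphic to all its conjugates. Let $W\to\cM_\cP$ be an \'etale cover by a scheme. Then $W\to Y_{\ZZ[1/\nu]}$ is surjective, and it is \'etale over $U_{\ZZ[1/\nu]}$. If $v\nmid N$, then $P$ defines an $R_v$-point of $U_{\ZZ[1/\nu]}$, which lifts to $W$ because $R_v$ is strictly henselian. Hence $x\in\cX$. Finally $U(\ZZ_S)$ injects into $Y(\CC)$, so distinct points over $x$ give distinct elements of $\cP(x_\CC)$.
\end{proof}

\subsection{Galois representations}

Let $x\in\cX$ and write $A=A_x$. The pairs consisting of $\sigma\in G_\QQ$ and an isomorphism $\sigma^*x\to x$ form a profinite group $\Gamma_x$, with an exact sequence
$$1\to\Aut(x)\to\Gamma_x\to G_\QQ\to1.$$
The group $\Gamma_x$ acts $\OL$-linearly on $A(\Qb)$. The $\OL$-module $\Lambda=H_1(A(\CC),\ZZ)$ is projective of rank two, and $\Lambda_\lambda$ is the $\lambda$-adic Tate module. We obtain representations
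$$\rho_{x,\lambda}:\Gamma_x\to\GL(\Lambda_\lambda)\cong\GL_2(\OL_\lambda).$$
The polarization gives $\det\rho_{x,\lambda}=\omega$. We put
$$w=|\GL_{2g}(\ZZ/12\ZZ)|.$$
The finite group $\Aut(x)$ acts faithfully on $A[12]$. Hence the kernel of the action of $\Gamma_x$ on $A[12]$ maps isomorphically onto $G_{K_x}$, for a Galois extension $K_x/\QQ$. In this way we view $G_{K_x}$ as a normal subgroup of $\Gamma_x$ whose index divides $w$. By Galois descent it defines a model of $x$ over $K_x$ with rational $12$-torsion. We always use this model.

\begin{lemma}\label{lem:model}
The field $K_x$ is unramified outside $N$. Over $K_x$ the variety $A$ is semistable, and it has good reduction outside $N$. If $\gamma\in\Gamma_x$ lies over an inertia element at $p$ and $\lambda\nmid p$, then $\rho_{x,\lambda}(\gamma)^w$ is unipotent.
\end{lemma}

\begin{proof}
For $v\nmid N$, a model over $R_v$ gives a section $I_v\to\Gamma_x$ which acts trivially on the torsion of order prime to $v$. Its image therefore lies in $G_{K_x}$. This shows that $K_x$ is unramified at $v$ and that $A$ has good reduction there. Semistability follows from Raynaud's criterion \cite[Exp.~IX, 4.7]{SGA}, applied to $A[3]$ and $A[4]$. The last claim follows since $\gamma^w$ is an inertia element of $G_{K_x}$.
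\end{proof}

The algebra $F=\End_\OL(A)\otimes\QQ$ is either $L$ or a CM field which is quadratic over $L$, see \cite[Lem 8.4]{vKK23}. In the second case we say that $x$ \emph{has CM}. In the first case $\Aut(x)=\{\pm1\}$.

\subsection{Points with CM}

\begin{lemma}\label{lem:cm}
Suppose that $x$ has CM. Then $F=L\otimes k$ for an imaginary quadratic field $k\subseteq K_x$, which acts on $\mathrm{Lie}(A_\CC)$ through $k\subset\CC$. We have $\mu(B_x)\ll N^{1/2}$. The points with CM give at most $2^{s+1}$ classes in $\cB$.
\end{lemma}

\begin{proof}
The conjugation action of $\Gamma_x$ on $F$ is trivial on $\Aut(x)\subset F^\times$. It gives a homomorphism $G_\QQ\to\mathrm{Gal}(F/L)$, with kernel $G_k$ say. Complex conjugation acts nontrivially, since it reverses the complex structure, which lies in $F\otimes\RR$. So $k$ is imaginary quadratic. All endomorphisms of $A$ are defined over $K_x$ by \cite[Thm 2.4]{Sil}, and thus $k\subseteq K_x$.

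For $\sigma\in G_k$ there is an $F$-linear isomorphism $\sigma^*A\cong A$. Hence the CM type $\Phi$ of $A$ is stable under $G_k$. The partition $\Phi\sqcup\bar\Phi$ thus defines an equivariant map $\Hom(F,\Qb)\to\Hom(k,\Qb)$. It corresponds to an embedding $k\subseteq F$ such that $\Phi$ is the set of extensions of $k\subset\CC$. This proves the first claim.

It follows that $B_x$ is isogenous to an elliptic curve $E$ with $\End(E)=\OL_k$. The discriminant $D$ of $k$ divides $4N$ by Lemma~\ref{lem:model}, which leaves at most $2^{s+1}$ fields. The invariant $j(E)$ is an algebraic integer whose conjugates are $O(e^{\pi\sqrt{|D|}})$. Therefore $h^+(E)\ll N^{1/2}$.
\end{proof}

\subsection{Points without CM}

For each $p\mid N$ fix an odd Dirichlet character $\psi_p$, of conductor $p$ if $p$ is odd and of conductor $4$ if $p=2$. Let $\Psi$ be the set of the $2^s$ products of distinct $\psi_p$. From now on we take
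$$n=4w^2N.$$

\begin{lemma}\label{lem:newform}
Suppose that $x\in\cX$ has no CM. Then there are a character $\chi_x$ of $\Gamma_x$ of finite order and a newform $f_x$ of weight two with the following properties.
\begin{itemize}
\item[(i)] We have $\chi_x(-1)=-1$ and $\chi_x^2\in\Psi$, and $\chi_x$ is trivial on $I_v\subset G_{K_x}$ for all $v\nmid N$.
\item[(ii)] The Galois representations of $f_x$ are the $\rho_{x,\lambda}\otimes\chi_x$. The abelian variety attached to $f_x$ is isogenous over $\Qb$ to a power of $B_x$.
\item[(iii)] Let $\gamma\in\Gamma_x$ lie over a Frobenius element at $p\nmid N$. Then $a_p(f_x)/\chi_x(\gamma)$ lies in $\OL$, and it equals $\tr\rho_{x,\lambda}(\gamma)$ for all $\lambda\nmid p$.
\item[(iv)] The character of $f_x$ is $\chi_x^2$ and the level of $f_x$ divides $n^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We first construct $\chi=\chi_x$. Tate's theorem $H^2(G_\QQ,\QQ/\ZZ)=0$, see \cite[Thm 4]{Ser77}, gives a character $\chi$ of $\Gamma_x$ of finite order with $\chi(-1)=-1$. We correct it by Dirichlet characters of prime power conductor. If $v\mid p$ and $p\nmid N$, then the restriction of $\chi$ to $I_v\subset G_{K_x}$ is invariant under conjugation by the decomposition group. So it is the restriction of a Dirichlet character of $p$-power conductor. This character is trivial for almost all $p$, and we divide $\chi$ by it. If $p\mid N$, then we use that every even character of $\ZZ_p^\times$ is a square. This allows us to make the $p$-component of the Dirichlet character $\chi^2$ equal to $1$ or $\psi_p$. We obtain (i).

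Let $\gamma\in\Gamma_x$ act on $A\otimes_\ZZ\ZZ[\chi]$ by $\gamma\otimes\chi(\gamma)$. Then $-1$ acts trivially. So this abelian variety descends to $\QQ$, together with its action of $\OL\otimes\ZZ[\chi]$. The factor $E=L(\chi)$ of $L\otimes\QQ(\chi)$ cuts out an abelian variety $C$ over $\QQ$ of dimension $[E:\QQ]$. The field $E$ acts on $C$ up to isogeny, and the resulting two-dimensional Galois representations are the $\rho_{x,\lambda}\otimes\chi$. By Ribet \cite[Thm 2.1 and 4.4]{Rib92} and Khare--Wintenberger \cite{KW}, they are the representations of a newform $f_x$ of weight two, and $C$ is isogenous to a power of the abelian variety of $f_x$. As $C_{\Qb}$ is a factor of a power of $A$, this proves (ii).

For $\lambda\nmid p$ we have $a_p(f_x)/\chi(\gamma)=\tr\rho_{x,\lambda}(\gamma)$ in $E\otimes_LL_\lambda$. The left side is an algebraic integer of $E$ and the right side lies in $L_\lambda$. This gives (iii).

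The character of $f_x$ is $\chi^2$ since $\det\rho_{x,\lambda}=\omega$. By Carayol \cite{Car}, the exponent of $p$ in the level is the conductor exponent of $\rho_{x,\lambda}\otimes\chi$ for $\lambda\nmid p$. It vanishes for $p\nmid N$ by (i) and Lemma~\ref{lem:model}. Let $p\mid N$ and let $W\subset\Gamma_x$ be the preimage of a wild inertia group at $p$. By semistability $\rho_{x,\lambda}$ is trivial on $W\cap G_{K_x}$, and $\chi^4$ is trivial on $W$. So the image of wild inertia under $\rho_{x,\lambda}\otimes\chi$ has order dividing $4w$. If $p\nmid w$, then the representation is tame and its conductor exponent is at most $2$. If $p\mid w$, then its Swan conductor is at most $2(v_p(4w)+\frac1{p-1})$ by \cite[\S4.9, Prop 9]{Ser87}. So the exponent is at most $2(v_p(4w)+2)\leq2v_p(n)$. This proves (iv).
\end{proof}

The order of $\chi_x$, and hence the degree of the coefficient field of $f_x$, need not be bounded in terms of $g$. We shall not need such a bound.

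\begin{lemma}\label{lem:types}
There is a set $\mathcal T$ of at most $c^s$ irreducible representations of $G_n$, all of dimension at most $cN\log\log N$, such that for each $x\in\cX$ without CM there is $\tau\in\mathcal T$ with $B_x\in\cB(\tau)$.
\end{lemma}

\begin{proof}
Conjugation by $\mathrm{diag}(1,n)$ identifies $\Gamma(n)$ with the group of matrices in $\Gamma_0(n^2)$ whose diagonal entries are $1$ modulo $n$. The conductor of $\chi_x^2$ divides $n$. Hence $f_x(z/n)dz$ is a differential on $X(n)$ by Lemma~\ref{lem:newform}~(iv). By part (ii) of that lemma, it lies in the summand of $H^1(J,\CC)$ which belongs to $J_{B_x}$. Let $\tau$ be an irreducible constituent of the $G_n$-module which it generates. Rational representations are self-dual, and so $B_x\in\cB(\tau)$.

Write $n=n_0n_1$, where $n_1$ is the product of the primes $p\mid N$ with $p\nmid w$. Then $n_0\leq4w^3$ and $\tau=\tau_0\otimes\bigotimes_{p\mid n_1}\tau_p$, with irreducible representations $\tau_0$ of $G_{n_0}$ and $\tau_p$ of $\SL_2(\FF_p)$. There are at most $c$ choices for $\tau_0$, and
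$$\dim\tau\leq c\prod_{p\mid N}(p+1)\leq cN\log\log N.$$

It remains to show that for $p\mid n_1$ there are at most $c$ choices for $\tau_p$ as $x$ varies. Let $\pi_p$ be the local component at $p$ of the automorphic representation of $f_x$. Then $\tau_p$ is a constituent of the restriction to $\SL_2(\FF_p)$ of the $\GL_2(\FF_p)$-module $\bar\pi_p$ of vectors in $\pi_p$ fixed by $1+p\mathrm M_2(\ZZ_p)$. For $\lambda\nmid p$ the representation $\rho_{x,\lambda}\otimes\chi_x$ is tame at $p$. Its semisimplification on inertia is thus a sum of two tame characters, of level one or of level two. We now use local-global compatibility \cite{Car} and the local Langlands correspondence in level zero \cite{BH}. In the first case, $\bar\pi_p$ is contained in the principal series representation of $\GL_2(\FF_p)$ attached to the two characters. In the second case, it is the cuspidal representation attached to them. So the pair of characters leaves at most four choices for $\tau_p$.

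The pair is determined by the eigenvalues of a fixed topological generator $\sigma$ of tame inertia. By Lemmas~\ref{lem:model} and \ref{lem:newform}~(i) these are $z\zeta$ and $z\zeta^{-1}$, with $\zeta^w=1$ and $z^2\in\{1,\psi_p(\sigma)\}$. Hence there are at most $4w$ pairs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
The first bound follows from Lemma~\ref{lem:mu}, since $[K_x:\QQ]\leq w$. For $\tau\in\mathcal T$, Proposition~\ref{prop:jac} gives
$$\sum_{B\in\cB(\tau)}\mu(B)\leq cN\log N\log\log N.$$
Together with Lemmas~\ref{lem:cm} and \ref{lem:types} this proves the second bound. Summing over $\mathcal T$ and over the classes with CM, we obtain the third bound by \eqref{eq:theta}.
\end{proof}

\section{Points in an isogeny class}\label{sec:class}

We keep the notation of Section~\ref{sec:parsin} and we bound the fibers of $x\mapsto B_x$.

\begin{proposition}\label{prop:class}
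The fibers of the map $\cX\to\cB$ have at most $h_2\Theta^c$ elements.
\end{proposition}

\subsection{Reduction to lattices}

Let $B$ be simple of dimension $g/m$ and put $D_B=\End(B)\otimes\QQ$. Conjugacy classes of embeddings $L\to\mathrm M_m(D_B)$ correspond to isomorphism classes of right $L\otimes_\QQ D_B$-modules of dimension $m$ over $D_B$. The algebra $L\otimes_\QQ D_B$ is semisimple with at most $g$ simple factors, and these modules have length at most $g$. So each fiber of $\cX\to\cB$ meets at most $(g+1)^g$ classes for $\OL$-linear isogeny. We therefore fix $x\in\cX$. It suffices to bound the set $\cX_x$ of $y\in\cX$ such that $A_y$ is $\OL$-linearly isogenous to $A=A_x$.

Put $V=\Lambda\otimes\QQ$. Each $A_y(\CC)$ with $y\in\cX_x$ is $\OL$-isomorphic to $V_\RR/\Lambda'$ for some $\OL$-lattice $\Lambda'\subset V$. We then say that $\Lambda'$ \emph{represents} $y$. Let $e_1,e_2$ be a basis of $V$ over $L$, to be chosen below. We call $\Lambda'$ \emph{symmetric} if it is stable under $\mathrm{diag}(1,-1)$. We define fractional ideals by
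$$\Lambda'\cap Le_i=\fa_ie_i\quad\text{and}\quad\fq(\Lambda')=\fa_2\fa_1^{-1}.$$

\begin{lemma}\label{lem:pol}
For each fractional ideal $\fq$, at most $ch_2$ points of $\cX_x$ are represented by a symmetric lattice $\Lambda'$ with $\fq(\Lambda')=\fq$.
\end{lemma}

\begin{proof}
Symmetry gives $2\Lambda'\subseteq\fa_1e_1\oplus\fa_2e_2\subseteq\Lambda'$. So $\Lambda_0=\fa_1^{-1}\Lambda'$ lies between $\OL e_1\oplus\fq e_2$ and $\frac12(\OL e_1\oplus\fq e_2)$. This leaves at most $c$ lattices $\Lambda_0$, and we fix one of them. The isomorphism class of $V_\RR/\fa_1\Lambda_0$ depends only on the ideal class of $\fa_1$. A polarization $\varphi$ on it is determined by its Riemann form, which is an isomorphism $\fa_1^2\wedge^2_\OL\Lambda_0\cong\OL$. Its existence determines the class of $\fa_1^2$, so there are at most $h_2$ classes $\fa_1$. Two such isomorphisms differ by a unit, and they give isomorphic objects if this unit is a square. As $|\OL^\times/\OL^{\times2}|=2^g$, the lemma follows.
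\end{proof}

To prove Proposition~\ref{prop:class}, it now suffices to represent all $y\in\cX_x$ by symmetric lattices $\Lambda'$ for which $\fq(\Lambda')$ takes at most $\Theta^c$ values.

\subsection{The CM case}

Suppose that $x$ has CM. Let $k$ be as in Lemma~\ref{lem:cm}, with discriminant $D$. We identify $V$ with $F$ and take $e_1=1$ and $e_2=\sqrt D$. Let $\Lambda'$ represent $y\in\cX_x$. An element of $\Gamma_y$ over complex conjugation acts on $A_y(\CC)$ and hence on $\Lambda'$. It is semilinear for $F$ and has determinant $-1$ over $L$. So it is given by $z\mapsto u\bar z$ with $u\bar u=1$. By Hilbert's Theorem 90 we have $u=\bar t/t$ for some $t\in F^\times$. Replacing $\Lambda'$ by $t\Lambda'$, we may assume that $\Lambda'$ is symmetric.

The variety $A_y$ has CM and is semistable over $K_y\supseteq k$, so it has good reduction everywhere. Let $\ell$ be a prime and view $z\in(\OL_k\otimes\ZZ_\ell)^\times$ as an id\`ele of $K_y$. By the main theorem of complex multiplication \cite[\S7]{ST}, its Artin symbol acts on $\Lambda'\otimes\ZZ_\ell$ as $N_{K_y/k}(z)^{-1}=z^{-[K_y:k]}$. Hence $z^w$ preserves $\Lambda'\otimes\ZZ_\ell$. We take $z=1+j\sqrt D$ with $j\in\ZZ$ and $\ell\nmid1-Dj^2$. Then $b(j)\sqrt D$ preserves $\Lambda'\otimes\ZZ_\ell$, where
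$$b(j)=wj+\binom w3Dj^3+\binom w5D^2j^5+\cdots.$$
If $\ell>w+2$, then the polynomial $(1-Dj^2)b(j)$ is nonzero modulo $\ell$ and has degree less than $\ell$. So we can choose $j$ with $\ell\nmid b(j)$. For the other primes we take $j=\ell w$, and then $b(j)$ is $\ell w^2$ times an $\ell$-adic unit. Thus $c_0\sqrt D\Lambda'\subseteq\Lambda'$ with $c_0=w^2(w+2)!$.

It follows that $c_0\fa_1\subseteq\fa_2$ and $c_0D\fa_2\subseteq\fa_1$. So $c_0\fq(\Lambda')^{-1}$ is an integral ideal dividing $c_0^2D$. As $D\mid4N$, there are at most $c^s\leq\Theta^c$ such ideals. This proves Proposition~\ref{prop:class} in the CM case.

\subsection{The case without CM}

Suppose that $x$ has no CM. An element $\gamma_\infty\in\Gamma_x$ over complex conjugation acts on $V$ with determinant $-1$, and $\gamma_\infty^2=\pm1$. If its square were $-1$, then its trace would be $\pm2\sqrt{-1}\notin L$. So we can choose $e_1,e_2$ such that $\gamma_\infty=\mathrm{diag}(1,-1)$.

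We call a lattice $\Lambda'$ \emph{stable} if all $\Lambda'_\lambda$ are stable under $\Gamma_x$. Stable lattices are symmetric. Each $y\in\cX_x$ is represented by a stable lattice. Indeed, $\Hom_\OL(A_y,A)$ is an invertible $\OL$-module. If $\gamma\in\Gamma_x$ and $\gamma'\in\Gamma_y$ lie over the same element of $G_\QQ$, then $u\mapsto\gamma u\gamma'^{-1}$ is an automorphism of this module, and so it is multiplication by a unit. Hence the image of $H_1(A_y(\CC),\ZZ)$ under any $u\neq0$ is stable.

Recall that two $\OL_\lambda$-lattices in $V_\lambda$ have \emph{distance} $d$ if, after scaling, one contains the other with quotient $\OL/\lambda^d$. This is the distance in the Bruhat--Tits tree. Let $d_\lambda$ be the supremum of the distances between $\Lambda_\lambda$ and $\Lambda'_\lambda$ for stable $\Lambda'$. Each stable $\Lambda'$ satisfies $|v_\lambda(\fq(\Lambda'))-v_\lambda(\fq(\Lambda))|\leq d_\lambda$. So it remains to prove that
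\begin{equation}\label{eq:prod}
\prod_\lambda(1+2d_\lambda)\leq\Theta^c.
\end{equation}
Let $p$ be the least prime not dividing $N$, so that $p\ll\log N$. The first of the next two lemmas adapts the classical analysis of isogeny characters, due to Serre and Mazur.

\begin{lemma}\label{lem:good}
We have $\prod_{\lambda\nmid pN}(1+2d_\lambda)\leq(\log N)^c$.
\end{lemma}

\begin{proof}
Let $\lambda\nmid pN$ have residue characteristic $\ell$, so that $\ell\geq7$. Suppose that some stable lattice has distance $d\geq1$ from $\Lambda$ at $\lambda$. Then $\Gamma_x$ acts on a quotient $\OL/\lambda^d$ of $\Lambda_\lambda$ by a character $a$, and
\begin{equation}\label{eq:red}
\tr\rho_{x,\lambda}\equiv a+\omega a^{-1}\pmod{\lambda^d}.
\end{equation}
Note that $a^2$ is a character of $G_\QQ$.

Let $v\mid\ell$. By Lemma~\ref{lem:model}, the restriction of $a$ to $I_v\subset G_{K_x}$ comes from a finite flat $\OL$-module scheme $C$ over the absolutely unramified ring $R_v$. Let $\theta$ be a fundamental character with values in $(\OL/\lambda)^\times$. By Raynaud \cite[\S3.4]{Ray}, the reduction $\bar a$ of $a$ modulo $\lambda$ is given on $I_v$ by $\theta^{\sum n_i\ell^i}$. Here $0\leq i<[\OL/\lambda:\FF_\ell]$ and $n_i\in\{0,1\}$. Since $\bar a^2$ extends to $G_\QQ$, we have $\bar a^{2\ell}=\bar a^2$ on $I_v$. The digits $2n_i$ are less than $\ell-1$, and so all $n_i$ are equal. Thus $\bar a$ is $1$ or $\omega$ on $I_v$. By the uniqueness of prolongations \cite[Thm 3.3.3]{Ray}, the scheme $C$ is then an iterated extension either of copies of $\ZZ/\ell\ZZ$ or of copies of $\mu_\ell$. So it is \'etale or multiplicative, and $a$ itself is $1$ or $\omega$ on $I_v$. As \eqref{eq:red} is symmetric in $a$ and $\omega a^{-1}$, we may assume that $a$ is trivial on $I_v$.

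Let $\gamma$ lie over an inertia element at a prime other than $\ell$. Then \eqref{eq:red} and Lemma~\ref{lem:model} give $(a(\gamma)^w-1)^2\equiv0$ modulo $\lambda^d$. Hence $a^w$ modulo $\lambda^{\lceil d/2\rceil}$ is a character of $G_\QQ$ which is unramified at all primes. It is therefore trivial.

Now fix $\gamma\in\Gamma_x$ over a Frobenius element at $p$. Let $b\in\OL$ be its trace, as in Lemma~\ref{lem:newform}~(iii), and let $\beta,\beta'$ be the roots of $T^2-bT+p$. All their conjugates have absolute value $\sqrt p$. Evaluating \eqref{eq:red} at $\gamma^w$, we see that $\lambda^{\lceil d/2\rceil}$ divides
$$\xi=1+p^w-\beta^w-\beta'^w\in\OL.$$
This element is nonzero and independent of $\lambda$, and $|N_{L/\QQ}\xi|\leq(4p^w)^g$. Since $1+2d\leq|\OL/\lambda|^d$, the product in the lemma is at most $|N_{L/\QQ}\xi|^2\leq(\log N)^c$.
\end{proof}

\begin{lemma}\label{lem:bad}
We have $\sum_{\lambda\mid pN}d_\lambda\leq c\log N$.
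\end{lemma}

\begin{proof}
Put $K=K_x$. For $\ell\mid pN$, the image of $G_K$ in $\End(V\otimes\QQ_\ell)$ spans a semisimple $\QQ_\ell$-algebra, by Faltings \cite{Fal}. Let $\cR_\ell$ be a maximal order of this algebra which contains the image of $G_K$. It commutes with $\End_K(A)$.

Let $\lambda\mid\ell$. We claim that any two $\cR_\ell$-stable $\OL_\lambda$-lattices in $V_\lambda$ have distance $d\leq g$. Since $x$ has no CM, Faltings' theorem shows that $G_K$ acts absolutely irreducibly on $V_\lambda$. So the image of $\cR_\ell\otimes\QQ$ in $\End_{L_\lambda}(V_\lambda)$ is a quaternion algebra, possibly split, over a subfield of $L_\lambda$. The image of $\cR_\ell$ is a maximal order in it, so its reduced discriminant divides $\ell$. The same then holds for the $\OL_\lambda$-span of this image. This span is contained in the stabilizer of the two lattices, which is an Eichler order of level $\lambda^d$. Hence $\lambda^d\mid\ell$, which proves the claim.

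Let $\Lambda'$ be a stable lattice. Define $\Lambda''\supseteq\Lambda'$ by replacing $\Lambda'\otimes\ZZ_\ell$ with $\cR_\ell(\Lambda'\otimes\ZZ_\ell)$ for each $\ell\mid pN$. These two lattices define abelian varieties $A'$ and $A''$ over $K$ which are $K$-isogenous to $A$. By (H3) and Proposition~\ref{prop:height}, there is a $K$-isogeny $u:A'\to A''$ of degree $m\leq\kappa(A)^2\leq N^c$. We view $u$ in $\End_K(A)\otimes\QQ$; it need not be $\OL$-linear. The $\ZZ$-lattice $u^{-1}\Lambda''$ contains $\Lambda'$ with index $m$, and its completions at $\ell\mid pN$ are $\cR_\ell$-stable. So it contains $\Lambda''$, and therefore $m\Lambda''\subseteq\Lambda'$.

Thus $\Lambda'_\lambda$ has distance at most $v_\lambda(m)$ from an $\cR_\ell$-stable lattice, and $\sum_\lambda v_\lambda(m)\leq c\log N$. The same applies to $\Lambda$. There are at most $g(s+1)$ primes $\lambda\mid pN$. By the claim, the distances between $\Lambda_\lambda$ and $\Lambda'_\lambda$ at these primes add up to at most $c\log N$. This proves the lemma, because the completions of a stable lattice can be prescribed independently at finitely many $\lambda$.
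\end{proof}

There are at most $2gs$ primes $\lambda\mid pN$. Lemma~\ref{lem:bad}, the inequality of arithmetic and geometric means and \eqref{eq:theta} give
$$\prod_{\lambda\mid pN}(1+2d_\lambda)\leq(1+c\log N/s)^{2gs}\leq\Theta^c.$$
Together with Lemma~\ref{lem:good} this proves \eqref{eq:prod}, and hence Proposition~\ref{prop:class}.

\section{Bounding the number of isogeny classes}\label{sec:det}

Fix a prime $\lambda$ whose residue characteristic $\ell$ divides $N$, and a number field $K\subset\Qb$ containing the $\ell$-th roots of unity. Let $\cX(\lambda,K)$ be the set of $x\in\cX$ without CM which have the following property: there is a nonzero $T\in A_x[\lambda]$ such that $\gamma T=\pm T$ for all $\gamma\in\Gamma_x$ over $G_K$. For a prime $p$, let $r_p$ be the dimension of the space of homomorphisms $G_K\to\FF_p$ which are unramified at all finite places not dividing $N$.

\begin{proposition}\label{prop:det}
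Let $r\geq[K:\QQ]+1+\max(r_2,r_\ell)$ be an integer. Then the image of $\cX(\lambda,K)$ in $\cB$ has at most
$$2^{s+1}\Bigl(c\,\ell^g\Bigl(1+\frac{\log N}r\Bigr)\Bigr)^{4r}$$
elements.
\end{proposition}

The proof uses the local estimate of the determinant method in the following form.

\begin{lemma}\label{lem:det}
Let $W$ be a set with $M$ elements and let $u_1,\dots,u_t$ be functions $W\to\lambda\OL_\lambda$. Let $F_1,\dots,F_M$ lie in the algebra $\OL_\lambda[u_1,\dots,u_t]$ of functions on $W$. If $D\geq1$ is an integer with $M\geq2\binom{D+t}t$, then
$$v_\lambda\bigl(\det(F_j(x))_{j,x}\bigr)\geq MD/2.$$
\end{lemma}

\begin{proof}
By multilinearity we may assume that the $F_j$ are distinct monomials in the $u_i$. At most $\binom{D+t}t\leq M/2$ of them have degree at most $D$. The others take values in $\lambda^D\OL_\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
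Let $W\subseteq\cX(\lambda,K)$ be a finite set which injects into $\cB$. We pass twice to a subset of $W$, and then we estimate a determinant.

\paragraph{1.} At the cost of a factor $2^s$, we may assume that $\chi_x^2=\psi$ is the same for all $x\in W$. Put
$$\Gamma=\{(\sigma,z)\in G_\QQ\times\CC^\times;\ z^2=\psi(\sigma)\}.$$
The projection to $G_\QQ$ and the character $\chi_x$ identify $\Gamma_x$ with $\Gamma$. After choosing bases, we can thus view all $\rho_x=\rho_{x,\lambda}$ as homomorphisms $\Gamma\to\GL_2(\OL_\lambda)$. By Lemmas~\ref{lem:model} and \ref{lem:newform}~(i), they are trivial on $I_v\times\{1\}$ for $v\nmid N$.

Let $H$ be the image of $\Gamma$ in $\prod_{x\in W}\GL_2(\OL_\lambda)$. We show that $H$ is topologically generated by $r$ elements. Let $H_0\subseteq H$ be the image of the preimage of $G_K$ in $\Gamma$. Its index is at most $[K:\QQ]$. On $G_K$ we have $\omega\equiv1$ modulo $\lambda$. So, by the definition of $\cX(\lambda,K)$, each projection of $H_0$ is contained in the product of $\{\pm1\}$ and a pro-$\ell$ group. Hence $H_0$ is pronilpotent, and its order involves only $2$ and $\ell$. By Burnside's basis theorem it is topologically generated by
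$$\max_{p\in\{2,\ell\}}\dim\Hom(H_0,\FF_p)$$
elements. The homomorphisms which kill the image of $(1,-1)$ form a subspace of codimension at most one. They come from homomorphisms $G_K\to\FF_p$ unramified outside $N$. So the displayed number is at most $1+\max(r_2,r_\ell)$. It follows that there are $\gamma_1,\dots,\gamma_r\in\Gamma$ whose images topologically generate $H$.

\paragraph{2.} At the cost of a factor $|\OL/\lambda|^{4r}\leq\ell^{4gr}$, we may assume that the matrices $\rho_x(\gamma_i)$ are independent of $x$ modulo $\lambda$. We write again $W$ for the remaining set and put $M=|W|$. Fix $x_0\in W$. The entries of the matrices $\rho_x(\gamma_i)-\rho_{x_0}(\gamma_i)$ define functions
$$u_1,\dots,u_{4r}:W\to\lambda\OL_\lambda.$$
Let $\mathcal A$ be the $\OL_\lambda$-algebra which they generate. It is a submodule of $\OL_\lambda^W$, and so it is closed. If $\gamma$ is a product of the $\gamma_i$, then the entries of $x\mapsto\rho_x(\gamma)$ lie in $\mathcal A$. The images of such products are dense in $H$, because a closed submonoid of a profinite group is a subgroup. Hence $x\mapsto\tr\rho_x(\gamma)$ lies in $\mathcal A$ for every $\gamma\in\Gamma$.

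For each prime $p\nmid N$ choose $(\sigma_p,z_p)\in\Gamma$, with $\sigma_p$ a Frobenius element at $p$. For $m$ prime to $N$ put
$$z_m=\prod_pz_p^{v_p(m)}\quad\text{and}\quad b_m(x)=z_m^{-1}a_m(f_x).$$
The roots of unity $z_m$ do not depend on $x$. Lemma~\ref{lem:newform}~(iii) gives $b_p(x)=\tr\rho_x(\sigma_p,z_p)\in\OL$. The $b_m$ are multiplicative in $m$, and $b_{p^{i+1}}=b_pb_{p^i}-pb_{p^{i-1}}$ since $z_p^2=\psi(p)$. Therefore each function $b_m$ lies in $\mathcal A$ and takes values in $\OL$. The Ramanujan bound in weight two shows that all conjugates of $b_m(x)$ have absolute value at most $2m$.

\paragraph{3.} The newforms $f_x$ with $x\in W$ are distinct by Lemma~\ref{lem:newform}~(ii). By multiplicity one they have distinct systems of Hecke eigenvalues away from $N$. Hence the forms
$$\sum_{(m,N)=1}a_m(f_x)e^{2\pi imz}\in S_2(\Gamma_1(n^2N^2)),\qquad x\in W,$$
are linearly independent. By the valence formula, a nonzero form in this space vanishes at $\infty$ to order at most $C=(nN)^4$. So $M\leq C$, and there are $m_1,\dots,m_M\leq C$ prime to $N$ such that
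$$\delta=\det(b_{m_j}(x))_{j,x}$$
is a nonzero element of $\OL$. Its norm satisfies
$$|N_{L/\QQ}\delta|\leq\bigl(M!\,(2C)^M\bigr)^g\leq(2C^2)^{gM}.$$
Let $D$ be the least integer greater than $2g\log_2(2C^2)$, so that $D\leq c\log N$. Suppose that $M\geq2\binom{D+4r}{4r}$. Then Lemma~\ref{lem:det} gives $|N_{L/\QQ}\delta|\geq2^{MD/2}>(2C^2)^{gM}$, which is a contradiction. Therefore
$$M<2\binom{D+4r}{4r}\leq2\Bigl(3\Bigl(1+\frac D{4r}\Bigr)\Bigr)^{4r}.$$
Multiplying by $2^s\ell^{4gr}$ we obtain the proposition.
\end{proof}

\section{Proof of the main results for integral points}

\subsection{Proof of Theorem A}

Let $\phi:U(\ZZ_S)\to\cX$ be the map of Lemma~\ref{lem:parsin}. For $x=\phi(P)$ we have $\max(1,h_\phi(P))\leq h^+(A_x)$. So Proposition~\ref{prop:height} gives (i). Propositions~\ref{prop:height} and \ref{prop:class} give
$$\sum_{P\in U(\ZZ_S)}\max(1,h_\phi(P))\leq c\,|\cP|_\CC\sum_{x\in\cX}\mu(B_x)\leq|\cP|_\CC\,h_2\,\Theta^c\sum_{B\in\cB}\mu(B)\leq|\cP|_\CC\,h_2\,N\Theta^c,$$
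which is (ii).

We now prove (iii), and we let $c'$ denote effective constants depending only on $g$, $K$ and the residue characteristic $\ell$ of $\lambda$. We may adjoin the $\ell$-th roots of unity to $K$. We may also add $\ell$ to $S$, since $\Theta(\rad(\ell N))\leq\Theta(N)^{c'}$. Let $P\in U(\ZZ_S)$ correspond to $(x,\alpha)$, and suppose that $x$ has no CM. Let $\pm T$ be the torsion point attached to $(x,\alpha)$. For $\sigma\in G_K$, an isomorphism $\sigma^*(x,\alpha)\to(x,\alpha)$ gives $\gamma\in\Gamma_x$ over $\sigma$ with $\gamma T=\pm T$. The only other element over $\sigma$ is $-\gamma$. Hence $x\in\cX(\lambda,K)$.

Class field theory gives
$$r_p\leq\dim_{\FF_p}\mathrm{Cl}(K)[p]+[K:\QQ](s+2).$$
So we can apply Proposition~\ref{prop:det} with an integer $r$ satisfying $s\leq r\leq c's$. Together with Lemma~\ref{lem:cm} it shows that the image of $U(\ZZ_S)$ in $\cB$ has at most $\Theta^{c'}$ elements. Now (iii) follows from Proposition~\ref{prop:class} and Lemma~\ref{lem:parsin}. \qed

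\subsection{Proof of Theorem B}

Fix $\lambda\mid2$ and $0<\epsilon<1$. By Theorem~A~(ii) we may assume that $N$ is large in terms of $g$ and $\epsilon$. A number field of degree at most $2w$ which is unramified outside $N$ has discriminant dividing $N^c$, for some integer $c$. So by hypothesis there are at most $N^\epsilon$ such subfields of $\Qb$. They include the fields $K_x$ and their quadratic extensions unramified outside $N$. In particular $2^{r_2}\leq N^\epsilon$ for $K=K_x$.

Each $x\in\cX$ without CM lies in $\cX(\lambda,K_x)$. We apply Proposition~\ref{prop:det} to each of the fields $K_x$, with $r=\lceil2\epsilon\log N\rceil$. With Lemma~\ref{lem:cm} we obtain
$$|\cB|\leq2^{s+1}+N^\epsilon\,2^{s+1}(c/\epsilon)^{4r}\leq N^{c\epsilon\log(c/\epsilon)}.$$
The exponent tends to zero with $\epsilon$. Proposition~\ref{prop:class} and Lemma~\ref{lem:parsin} complete the proof. \qed

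\subsection{Optimality of the factor $h_2$}\label{sec:optimal}

Let $\cP$ be the moduli problem of principal level $2$-structures, so that $|\cP|_\CC\leq16^g$. Its coarse moduli scheme $Y(2)$ over $\ZZ[1/2]$ has empty branch locus by \cite[Cor 5.6]{vKK23}. The elliptic curve $E:y^2=x(x-1)(x+3)$ over $\ZZ[1/6]$ has rational $2$-torsion. It has no CM, since $j(E)\notin\ZZ$.

Let $\fa$ be an ideal of $\OL$ whose square has a totally positive generator. Then $E\otimes_\ZZ\fa$ admits a polarization $\varphi$ and a principal level $2$-structure, and so it defines a $\ZZ[1/6]$-point of $Y(2)$. This point determines the ideal class of $\fa$, because $\Hom(E,E\otimes\fa)\cong\fa$ over $\Qb$. The admissible classes form the kernel of the squaring map from $\mathrm{Cl}(L)[2]$ to $\ker(\mathrm{Cl}^+(L)\to\mathrm{Cl}(L))$. The latter group has order at most $2^g$. Hence $|Y(2)(\ZZ[1/6])|\geq2^{-g}h_2$.

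\section{Integral points on the Clebsch--Klein surface}\label{sec:ck}

\begin{proof}[Proof of the Corollary]
Let $L=\QQ(\sqrt5)$. Building on work of Hirzebruch, von K\"anel--Kret proved the following in \cite[Thm 11.3]{vKK23}. Over $\ZZ[1/30]$, the surface $Y^{\mathrm{ico}}$ is a coarse moduli scheme of the arithmetic moduli problem $\cP$ of symplectic principal level $2$-structures. Its branch locus is empty, and on $Y^{\mathrm{ico}}(\Qb)$ one has
$$h\leq2h_\phi+8^8\log(h_\phi+8).$$
This moduli problem satisfies $|\cP|_\CC\leq|\GL_2(\FF_4)|$, and it has $\lambda$-level over $\QQ$ for $\lambda=2\OL$. The Corollary now follows from Theorem~A~(i) and (iii), with $\nu=30$ and $Z=\emptyset$.
\end{proof}

We conclude with an application to rational points on curves. Let $a_0,\dots,a_4$ be nonzero integers and put $N=\rad(30a_0\cdots a_4)$. For $m\geq1$, Fan--von K\"anel \cite[Cor F]{FvK} consider the curve
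$$C_m\subset\mathbb P^4_\QQ:\quad\sigma_2=\sigma_4=a_0x_0^m+\dots+a_4x_4^m=0,$$
and they bound the height of its rational points by $O(N^{24})$. Their bound rests on the observation that a rational point of $C_m$ cannot reduce to a coordinate point modulo a prime $p\nmid N$. Thus $C_m(\QQ)\subseteq Y^{\mathrm{ico}}(\ZZ[1/N])$. By the Corollary, these points have height $O(N\log N\log\log N)$. Moreover all the curves $C_m$ together have at most $\Theta(N)^c\ll_\epsilon N^\epsilon$ rational points.

\end{document}
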